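\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CL}{\mathcal{L}}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Derivations of the Weyl skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}


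\maketitle

Let $k$ be an algebraically closed field of characteristic zero, and let $D$
be the skew field of fractions of the Weyl algebra
$A_1=k\langle x,y\rangle/(yx-xy-1)$. A derivation $\delta$ of $D$ is the same
thing as a solution in $D$ of the equation
\begin{equation} \label{closed}
[\delta y,x] + [y,\delta x] = 0 .
\end{equation}
The commutative counterpart of this equation says that the one-form
$\delta x\,dy-\delta y\,dx$ is closed, and its rational solutions are
classical: they are the forms $df+\sum c_i\,d\log a_i$.

Equation \eqref{closed} is well understood for polynomials and for formal
series. Every derivation of $A_1$ is inner (Sridharan \cite{Sridharan}).
Kravchenko and Khesin \cite{KK} found the outer derivation $\log y$ of the
algebra of pseudodifferential symbols; for symbols with Laurent coefficients,
the space of outer derivations has dimension two (see \cite{BG,BF}, and
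\cite{KLR} for $q$-analogues). Less is known about rational functions. Alev
and Dumas \cite{AD} and Artamonov and Cohn \cite{AC} approached the
automorphisms of the quantum Weyl skew field through its completions, where
the difficulty is to recognize the series whose action by conjugation
preserves rational functions; Fryer \cite{Fryer} showed that such a series
need not be rational. The determination of the derivations is the
infinitesimal form of their problem. As far as we know, it has remained open
both for $D$ and for its quantum analogue.

In this paper, we solve it. We associate Hamiltonian derivations $X_f$ and
$X_{\log a}$ to elements $f\in D$ and $0\ne a\in A_1$, and prove that every
derivation of $D$ has the form
$$
\ad(h) + X_f + \sum c_i X_{\log a_i} .
$$
The outer derivations have an explicit basis, indexed by the vertices and the
oriented cycles of the $\Ext$-quiver of simple $A_1$-modules (Theorem
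\ref{main}), and the cycles alone index a basis of $D/[D,D]$. We then show
that the derivations which integrate to birational flows, together with the
inner derivations, generate a Lie subalgebra of infinite codimension
(Corollary \ref{wild}). The classification extends to the quantum Weyl skew
field, while a generic quantum skew field in $n\ge3$ variables has only the
$n$ obvious outer derivations. (We do not treat the higher Weyl skew fields,
nor the automorphism groups themselves.)

Several of our tools are borrowed. The formula for $X_f$ is built from the
cyclic derivatives of Rota, Sagan and Stein \cite{RSS}, as in Kontsevich's
noncommutative symplectic geometry \cite{Kontsevich}. The correspondence
between derivations and one-forms is a case of Van den Bergh's duality
\cite{VdB}; see \cite{LT} for skew fields. The study of localizations of a
hereditary ring through its torsion modules is due to Cohn \cite{Cohn} and
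Schofield \cite{Schofield}, and Theorem \ref{homology} may be viewed as an
explicit evaluation of Keller's localization sequence \cite{Keller}, although
our proof is direct. Commutators in the free skew field have been
characterized by Klep and Vol\v{c}i\v{c} \cite{KV} in terms of matrix
evaluations, which are not available for the algebras considered here.

\section{Notation}

In this section, we fix our conventions for algebras and differential forms.
Algebras, bimodules, derivations and unmarked tensor products are over $k$. We
write $[D,D]$ for the linear span of the commutators in $D$, and
$\Out(D)=HH^1(D)$ for the quotient of $\Der(D)$ by the inner derivations.

Call an algebra $A$ \textbf{admissible} if
\begin{enumerate}
\item $A$ is a domain, noetherian and hereditary on both sides, and is not a
skew field;
\item finitely generated projective right $A$-modules are stably free;
\item $\End_A(S)=k$ for every simple right $A$-module $S$.
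\end{enumerate}
Such an algebra has a skew field of fractions $D$, and its finitely generated
torsion modules have finite length \cite[\S5.4]{MR}.

The Weyl algebra $A_1$ is admissible. So is the \textbf{generic quantum torus}
in $n\ge2$ variables, generated by invertible elements $x_1,\dots,x_n$ with
relations $x_jx_i=q_{ij}x_ix_j$, $i<j$, where the scalars $q_{ij}\in k^\times$
are multiplicatively independent. Indeed, these noetherian domains have global
dimension one, by \cite[\S7.5]{MR} and \cite{MP} respectively. Their finitely
generated projective modules are stably free \cite[Chapter 12]{MR}, and the
endomorphisms of their simple modules are algebraic over $k$
\cite[Chapter 9]{MR}.

The Hochschild complex of an $A$-bimodule $V$ is
$C_n(A,V)=V\otimes A^{\otimes n}$, with differential $b$ and homology
$H_n(A,V)$. If $D$ is the skew field of fractions of any two-sided Ore domain
$A$, then $D$ is flat over $A$ and $D\otimes_AD=D$. Tensoring the bar
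resolution of $A$ with $D$ on both sides, we obtain
\begin{align} \label{flat}
H_*(A,D) &= HH_*(D) , & H^*(A,D) &= HH^*(D) .
\end{align}

Following Cuntz and Quillen \cite{CQ}, we work with the space of
\textbf{one-forms} $\Om=C_1(D,D)/bC_2(D,D)$. It is spanned by the classes
$w\,df$ of the tensors $w\otimes f$, subject to the relations
\begin{equation} \label{Leibniz}
w\,d(fg) = wf\,dg + gw\,df .
\end{equation}
In particular, $w\,d1=0$ and $w\,d(f^{-1})=-f^{-1}wf^{-1}\,df$. The map
$b:\Om\to D$, $b(w\,df)=[w,f]$, has kernel $HH_1(D)$ and cokernel
$HH_0(D)=D/[D,D]$, and $f\mapsto df$ defines a map $d:HH_0(D)\to HH_1(D)$.

By \eqref{flat} and the five lemma, $\Om=C_1(A,D)/bC_2(A,D)$. Thus, if
$A=k\langle x,y\rangle/(r)$, we have
\begin{equation} \label{presentation}
\Om = ( D\,dx \oplus D\,dy ) / \{ w\,dr \mid w\in D \} ,
\end{equation}
where $w\,dr$ is expanded by means of \eqref{Leibniz}.

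For matrices over $D$, let $\tr(W\otimes B)=\sum W_{ij}\otimes B_{ji}$, and let
$\tr(W\,dB)$ be its class in $\Om$. The rule \eqref{Leibniz} holds for matrices
under the trace. The \textbf{logarithmic differential} of an invertible matrix
is
$$
d\log B = \tr(B^{-1}\,dB) \in HH_1(D) .
$$
We have $d\log(BC)=d\log B+d\log C$, and the logarithmic differential of a
block triangular matrix is the sum of those of its diagonal blocks.

\section{Partial fractions}

In this section and the next, $A$ is an admissible algebra, with skew field of
fractions $D$. We construct a partial fraction expansion in $D$, in which the
simple $A$-modules play the part of the poles.

An $r\times r$ matrix $L$ over $A$ is \textbf{regular} if it is invertible over
$D$. It defines a right module and a left module, both torsion:
\begin{align*}
M_L &= A^{r\times1}/LA^{r\times1} , & N_L &= A^{1\times r}/A^{1\times r}L .
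\end{align*}
Every finitely generated torsion right module has the form $M_L$. Indeed, the
kernel of a surjection from $A^r$ to it is projective of rank $r$, and becomes
free on adding a free summand to $A^r$.

The functor $\Ext^1_A(-,A)$ is an exact duality between finitely generated
torsion right and left modules, as one sees by dualizing a two-term projective
resolution twice. It takes $M_L$ to $N_L$.

Let $\CS$ be the set of isomorphism classes of simple right $A$-modules; these
modules are torsion. For each $S\in\CS$, choose a regular matrix $L_S$, of size
$r_S$, which presents $S$, and write $M_S$ and $N_S$ for the associated
modules. By duality, the modules $N_S$ are simple and pairwise non-isomorphic,
and $\End_A(N_S)=k$. The \textbf{divisor} $\Div(L)\in\Z\CS$ of a regular matrix
is the sum of the composition factors of $M_L$.

The following lemma is a form of Fitting's theorem on presentations
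\cite[Chapter 0]{Cohn}. We write $1$ for an identity matrix of any size.

\begin{lemma} \label{triangular}
Let $L$ be regular, and let $S_1,\dots,S_\ell$ be the successive factors of a
composition series of $M_L$. There are invertible matrices $G$ and $H$ over $A$
such that $G(L\oplus1)H$ is block upper triangular, with diagonal blocks
$1,L_{S_1},\dots,L_{S_\ell}$.
\end{lemma}
\begin{proof}
By the horseshoe lemma, $M_L$ is presented by a block upper triangular matrix
$L'$ with diagonal blocks $L_{S_i}$. Let $\pi:A^r\to M_L$ and $\pi':A^s\to M_L$
be the surjections belonging to $L$ and $L'$, and choose matrices $U$ and $V$
with $\pi U=\pi'$ and $\pi'V=\pi$. The matrices
$$
\begin{bmatrix} 1 & -U \\ 0 & 1 \end{bmatrix}
\begin{bmatrix} L & 0 \\ 0 & 1 \end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix} 1 & 0 \\ -V & 1 \end{bmatrix}
\begin{bmatrix} 1 & 0 \\ 0 & L' \end{bmatrix}
$$
are both injective, with image the kernel of $(\pi,\pi'):A^{r+s}\to M_L$. Hence
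they differ by right multiplication by an invertible matrix over $A$.
\end{proof}

For $S,T\in\CS$, let
$$
E(S,T) = A^{r_S\times r_T} \big/ \bigl( L_SA^{r_S\times r_T} +
A^{r_S\times r_T}L_T \bigr) = M_S\otimes_AN_T \cong \Ext^1_A(T,S) .
$$
Choose matrices $L_\alpha$ representing a basis of each of these spaces. The
\textbf{quiver} of $A$ has vertex set $\CS$, and an arrow $\alpha:S\to T$ for
each basis element $L_\alpha$ of $E(S,T)$. To a path
$p=\alpha_1\dots\alpha_n$ of length $|p|=n\ge0$, with successive vertices
$s(p)=S_0,S_1,\dots,S_n=t(p)$, we associate the matrix
$$
R_p = L_{S_0}^{-1}L_{\alpha_1}L_{S_1}^{-1} \dots L_{\alpha_n}L_{S_n}^{-1} .
$$
Any $B\in A^{r_S\times r_T}$ may be written as
$\sum\lambda_\alpha L_\alpha+L_SU+VL_T$, with $\lambda_\alpha\in k$, and then
\begin{equation} \label{reduce}
L_S^{-1}BL_T^{-1} = \sum \lambda_\alpha R_\alpha + UL_T^{-1} + L_S^{-1}V .
\end{equation}

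Let $F_n\subset D$ be the span of the products of elements of $A$ and of at
most $n$ entries of the matrices $L_S^{-1}$, $S\in\CS$. Equivalently, $F_n$ is
spanned by the $1\times1$ products
$B_0L_{S_1}^{-1}B_1\dots L_{S_j}^{-1}B_j$, where $j\le n$ and the $B_i$ are
matrices over $A$. Thus $F_0=A$. The union of the bimodules $F_n$ is a ring in
which, by Lemma \ref{triangular}, every nonzero element of $A$ is invertible;
hence it equals $D$. Let $\gr_n=F_n/F_{n-1}$.

\begin{proposition} \label{fractions}
For $n\ge0$, the maps $u\otimes v\mapsto uR_pv$ induce an isomorphism of
$A$-bimodules
$$
\bigoplus_{|p|=n} N_{s(p)}\otimes M_{t(p)} \cong \gr_{n+1} .
$$
\end{proposition}
\begin{proof}
The map is well defined, since $L_{s(p)}R_p$ and $R_pL_{t(p)}$ have entries in
$F_n$, and it is surjective by \eqref{reduce}. We prove injectivity by
induction on $n$.

By the density theorem, the bimodules $N_S\otimes M_T$ are simple and pairwise
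non-isomorphic, with endomorphism ring $k$. A nonzero kernel would contain a
simple sub-bimodule. This means that there would be a non-trivial linear
combination $R=\sum\lambda_pR_p$, over paths of length $n$ with a common source
$S$ and a common target $T$, all of whose entries lie in $F_n$.

For $n=0$, this says that $L_S$ is invertible over $A$, which is false. For
$n>0$, write $p=\alpha p'$, and choose a column $v$ over $A$ with nonzero class
$\bar v\in M_T$. The column
$$
L_SRv = \sum_{\alpha,p'} \lambda_{\alpha p'} L_\alpha R_{p'} v
$$
lies in $L_SF_n^{r_S}$, and so vanishes in
$\gr_n^{r_S}/L_S\gr_n^{r_S}=M_S\otimes_A\gr_n$. By the induction hypothesis,
$$
M_S\otimes_A\gr_n = \bigoplus_{|p'|=n-1} E(S,s(p'))\otimes M_{t(p')} ,
$$
and the component of our column indexed by $p'$ is
$\sum_\alpha\lambda_{\alpha p'}L_\alpha\otimes\bar v$. The classes of the
matrices $L_\alpha$ are linearly independent, so all of the coefficients
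$\lambda_p$ vanish, a contradiction.
\end{proof}

\section{Integration of one-forms}

We now use partial fractions to calculate the Hochschild homology of $D$.

Let $p=\alpha_1\dots\alpha_n=\alpha_1p'$ be a closed path of positive length,
based at $S$, and let $\sigma p=p'\alpha_1$ be its rotation. Put
$U_\alpha=L_{s(\alpha)}^{-1}L_\alpha$, and define
\begin{align}
f_p &= \tr(U_{\alpha_1}\dots U_{\alpha_n}) = \tr(R_pL_S) \in C_0(A,D) ,
\notag \\
\om_p &= \tr(R_{p'}\otimes L_{\alpha_1}) - \tr(R_p\otimes L_S) \in C_1(A,D) .
\label{omegap}
\end{align}
Since $L_{\alpha_1}R_{p'}=L_SR_p$ and
$\tr(R_{p'}L_{\alpha_1})=f_{\sigma p}$, we have
\begin{equation} \label{bomega}
b\om_p = f_{\sigma p} - f_p .
\end{equation}
For the path $p$ of length zero at $S$, let $\om_p=\tr(L_S^{-1}\otimes L_S)$;
this is a cycle, whose class is $d\log L_S$.

A \textbf{necklace} is an orbit of $\sigma$ on the closed paths of positive
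length. Let $\CN$ be a set of representatives of the necklaces.

\begin{theorem} \label{homology}
The map $HH_i(A)\to HH_i(D)$ is injective for all $i$, and bijective for
$i\ge2$. Its cokernel has the basis $\{f_p\mid p\in\CN\}$ for $i=0$, and the
basis
$$
\{ d\log L_S \mid S\in\CS \} \cup \{ df_p \mid p\in\CN \}
$$
for $i=1$.
\end{theorem}
\begin{proof}
Let $K_1$ be the vector space with basis the closed paths, and let $K_0$ be the
vector space with basis the closed paths of positive length. Define a
differential $K_1\to K_0$ by $p\mapsto\sigma p-p$, sending the paths of length
zero to $0$. By \eqref{bomega}, the chains $\om_p$ and $f_p$ define a morphism
of complexes
\begin{equation} \label{quasi}
C_*(A,A) \oplus K_* \longrightarrow C_*(A,D) .
\end{equation}
We claim that it is a quasi-isomorphism.

Filter the target by the subcomplexes $C_*(A,F_n)$. In the source, give
$C_*(A,A)$ filtration degree $0$, and give a path $p$ filtration degree $|p|$
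in $K_0$ and $|p|+1$ in $K_1$. The morphism respects these filtrations, which
are exhaustive and bounded below, so it suffices to prove the claim for the
associated graded complexes. In filtration degree $0$, the morphism is the
identity.

In filtration degree $n+1$, the source has zero differential; it has a basis
consisting of the closed paths of length $n+1$ in $K_0$ and the closed paths of
length $n$ in $K_1$. By Proposition \ref{fractions}, the target is a direct sum
indexed by the paths $p$ of length $n$. If $p$ goes from $S$ to $T$, its
summand is the bar complex
$$
C_*(A,N_S\otimes M_T) = M_T\otimes A^{\otimes*}\otimes N_S ,
$$
with homology $\Tor^A_*(M_T,N_S)$. This vanishes in degrees greater than one.

In degree zero, it equals $E(T,S)$. For an arrow $\alpha:T\to S$, the element
$f_{p\alpha}=\tr(R_pL_\alpha)$ has class $L_\alpha$ in this space, and these
classes form a basis.

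In degree one, the resolution of $M_T$ given by $L_T$ shows that
$$
\Tor_1^A(M_T,N_S) = \ker\bigl( L_T : N_S^{r_T}\to N_S^{r_T} \bigr) =
\Hom_A(N_T,N_S) .
$$
This is zero unless $S=T$, in which case it is one-dimensional. Suppose that
$S=T$, let $e_j$ be the standard basis of $A^{r_S}$, and let $m_j\in M_S$ and
$n_i\in N_S$ be the standard generators. Up to sign, the leading term of
$\om_p$ is $\sum m_j\otimes(L_S)_{ji}\otimes n_i$. Its lift
$\sum e_j\otimes(L_S)_{ji}\otimes n_i$ has boundary $\sum L_Se_i\otimes n_i$,
so the connecting homomorphism takes it to $(n_i)\in N_S^{r_S}$, which is
nonzero. This proves the claim.

The homology $H_0(K)$ has basis $\CN$, while $H_1(K)$ has a basis consisting of
the paths of length zero and the sums of the orbits of $\sigma$. By
\eqref{Leibniz}, the class of $\om_p$ in $\Om$ is
$\tr(U_{\alpha_2}\dots U_{\alpha_n}\,dU_{\alpha_1})$, and therefore
\begin{equation} \label{dfp}
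df_p = \sum_{i=0}^{n-1} \om_{\sigma^ip} .
\end{equation}
In characteristic zero, this is a nonzero multiple of the sum over the orbit of
$p$. The theorem now follows from \eqref{flat}.
\end{proof}

Define the \textbf{residue} $\Res_S\om$ of $\om\in HH_1(D)$ at $S$ to be its
coefficient along $d\log L_S$ in this basis, and let
$\Res\om=\sum_S(\Res_S\om)S\in k\CS$.

\begin{corollary} \label{Liouville}
Modulo $HH_1(A)$, every element of $HH_1(D)$ has the form
$$
\om = df + \sum c_i\,d\log a_i , \qquad f\in D ,\ c_i\in k ,\ 0\ne a_i\in A .
$$
We have $\Res\om=\sum c_i\Div(a_i)$, and $\om$ lies in $HH_1(A)$ if and only if
$\Res\om=0$ and $f\in A+[D,D]$.
\end{corollary}
\begin{proof}
By Gaussian elimination, $L_S$ is a product of triangular matrices over $D$.
Their diagonal entries are quotients of elements of $A$, so $d\log L_S$ is an
integral combination of forms $d\log a$. Conversely, Lemma \ref{triangular}
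shows that if $\Div(a)=\sum S_i$, then $d\log a\equiv\sum d\log L_{S_i}$ modulo
$HH_1(A)$. Finally, if $f\equiv\sum_{p\in\CN}\lambda_pf_p$ modulo $A+[D,D]$,
then $df\equiv\sum\lambda_p\,df_p$ modulo $HH_1(A)$. All of the assertions now
follow from Theorem \ref{homology}.
\end{proof}

In particular, the residue does not depend on the choice of the matrices $L_S$
and $L_\alpha$.

\section{Hamiltonian derivations}

In this section, $A$ is the Weyl algebra $A_1$. We recall from
\cite{Sridharan,VdB} that there is a natural isomorphism
$H^i(A,V)\cong H_{2-i}(A,V)$, that $HH_0(A)=HH_1(A)=0$, and that $HH_2(A)=k$.

To a derivation $\delta$ of $D$, we associate the one-form
$$
\om_\delta = \delta x\,dy - \delta y\,dx .
$$

\begin{lemma} \label{duality}
The map $\delta\mapsto\om_\delta$ induces an isomorphism
$\Out(D)\cong HH_1(D)$.
\end{lemma}
\begin{proof}
Derivations from $A$ to $D$ extend uniquely to $D$, so derivations of $D$
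correspond to solutions of \eqref{closed}. This equation says exactly that
$b(\delta x\,dy-\delta y\,dx)=0$. The relations in \eqref{presentation} are
$$
w\,d(yx-xy-1) = [w,y]\,dx - [w,x]\,dy ,
$$
and they correspond to the inner derivations $-\ad(w)$.
\end{proof}

The \textbf{Hamiltonian derivations} $X_f$ and $X_{\log L}$ are the elements of
$\Out(D)$ which correspond to $df$ and $d\log L$. They are easily written down.
For $P,Q\in A$, we have
\begin{align}
d(PQ^{-1}) &= Q^{-1}\,dP - Q^{-1}PQ^{-1}\,dQ , \notag \\
w\,d(x^my^n) &= \sum_{i+j=m-1} x^jy^nwx^i\,dx + \sum_{i+j=n-1} y^jwx^my^i\,dy .
\label{expand}
\end{align}
Once an element of $HH_1(D)$ has been brought to the form $u\,dx+v\,dy$ by
these rules, the corresponding derivation is $\delta x=v$, $\delta y=-u$.

\begin{theorem} \label{main}
Modulo inner derivations, every derivation of the Weyl skew field has the form
$$
X_f + \sum c_iX_{\log a_i} , \qquad f\in D ,\ c_i\in k ,\ 0\ne a_i\in A_1 .
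$$
This derivation is inner if and only if $f\in[D,D]$ and $\sum c_i\Div(a_i)=0$.
The derivations $X_{\log L_S}$, $S\in\CS$, and $X_{f_p}$, $p\in\CN$, form a
basis of $\Out(D)$. The elements $f_p$, $p\in\CN$, form a basis of
$D/[D,D]\cong HH^2(D)$.
\end{theorem}
\begin{proof}
Since $HH_1(A)=0$ and $A=[A,A]$, this follows from Lemma \ref{duality}, Theorem
\ref{homology} and Corollary \ref{Liouville}. The last isomorphism is
$H_0(A,D)\cong H^2(A,D)$.
\end{proof}

The next result determines the Lie bracket.

\begin{proposition} \label{bracket}
For $\delta\in\Der(D)$, the following equations hold in $\Out(D)$:
\begin{align*}
[\delta,X_f] &= X_{\delta f} , & [\delta,X_{\log a}] &= X_{a^{-1}\delta a} .
\end{align*}
In particular, $\Res\om_{[\delta,\delta']}=0$ for all derivations $\delta$ and
$\delta'$.
\end{proposition}
\begin{proof}
Let $\CL_\delta$ be the action of $\delta$ on $C_*(D,D)$ by the Leibniz rule,
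and let
$$
\iota_\delta(a_0\otimes a_1\otimes\dots\otimes a_n) =
a_0\,\delta a_1\otimes a_2\otimes\dots\otimes a_n .
$$
These operators act on homology, and
$[\CL_\delta,\iota_{\delta'}]=\iota_{[\delta,\delta']}$. The chain
$$
\eta = 1\otimes x\otimes y - 1\otimes y\otimes x - 1\otimes1\otimes1
$$
is a cycle, and the class of $\iota_\delta\eta$ is $\om_\delta$. As
$\Out(D)\ne0$, the class of $\eta$ is nonzero, and it spans $HH_2(D)=HH_2(A)$.
Thus $\CL_\delta\eta=\mu(\delta)\eta$ in homology for a scalar $\mu(\delta)$,
and
$$
\om_{[\delta,\delta']} = \CL_\delta\om_{\delta'} - \mu(\delta)\om_{\delta'} .
$$
By \eqref{Leibniz}, we have $\CL_\delta\,df=d(\delta f)$ and
$\CL_\delta\,d\log a=d(a^{-1}\delta a)$, so we need only show that $\mu=0$.

These formulas and Corollary \ref{Liouville} show that
$\Res\CL_\delta\om_{\delta'}=0$. The antisymmetry of the bracket then gives
$$
\mu(\delta)\Res\om_{\delta'} + \mu(\delta')\Res\om_\delta = 0 .
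$$
The residue maps onto $k\CS$, which has dimension greater than one, since
$A/xA$ and $A/yA$ are non-isomorphic simple modules. Choosing $\delta'$ whose
residue is not a multiple of $\Res\om_\delta$, we obtain $\mu(\delta)=0$.
\end{proof}

The hyperelliptic curves $y^2=x^{2g+1}$ provide a useful family of examples.

\begin{lemma} \label{hyperelliptic}
Let $L=y^2-x^{2g+1}$, where $g\ge1$. The module $S_g=A/LA$ is simple, and
$E(S_g,S_g)=A/(LA+AL)$ has basis $1,x,\dots,x^{2g-1}$. In particular, the
modules $S_g$ are pairwise non-isomorphic.
\end{lemma}
\begin{proof}
Let $h=x^{2g+1}$. By duality, it suffices to prove the simplicity of $N=A/AL$,
which is a free $k[x]$-module with basis $1,y$. Since $A$ has no nonzero
finite-dimensional modules, a quotient of $N$ by a nonzero proper submodule has
rank one over $k[x]$. After tensoring with $k(x)$, the image $e$ of $1$ is a
basis of this quotient, and $ye=ue$ for some $u\in k(x)$. The equation $Le=0$
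becomes $u'+u^2=h$, which has no rational solution, because $h$ has odd degree.

For $u,v\in k[x]$, we have in $N$
$$
L(u+vy) = (u''+2hv'+h'v) + (2u'+v'')y .
$$
Hence $N/LN$ is the cokernel of the operator
$v\mapsto-\frac12v'''+2hv'+h'v$ on $k[x]$. This operator takes $x^j$ to a
polynomial with leading term $(2j+2g+1)x^{j+2g}$, and the result follows.
\end{proof}

For example, let $L=y^2-x^3$. By Theorem \ref{main}, the formulas
\begin{align} \label{example}
\delta x &= yL^{-1} + L^{-1}y , &
\delta y &= x^2L^{-1} + xL^{-1}x + L^{-1}x^2
\end{align}
define an outer derivation, of class $X_{\log L}$. The nonempty words in
$L^{-1}$ and $L^{-1}x$, taken up to rotation, are linearly independent modulo
$[D,D]$, and their Hamiltonian derivations are linearly independent in
$\Out(D)$. Thus $L^{-1}$ is not a sum of commutators in $D$, although, being a
pseudodifferential operator of order $-2$, it has zero residue in the sense of
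Adler \cite{Adler}.

\section{Traces}

In this section, we construct a family of traces on $D$, and prove a
rationality property which will obstruct the integration of derivations.

A \textbf{representation} $\rho$ of the quiver assigns an integer $n_S\ge0$ to
each vertex, and an $n_S\times n_T$ matrix $\rho_\alpha$ over $k[z]$ to each
arrow $\alpha:S\to T$, in such a way that only finitely many of these matrices
are nonzero. Write $\rho_p=\rho_{\alpha_1}\dots\rho_{\alpha_n}$. By Theorem
\ref{homology}, there is a unique linear map $\tau_\rho:D\to k[z]$ which
vanishes on $A+[D,D]$, and satisfies
$$
\tau_\rho(f_p) = \tr\rho_p
$$
for every closed path of positive length. We extend it coefficientwise to a
trace $D[[t]]\to k[z][[t]]$.

\begin{proposition} \label{rational}
Let $P,Q\in A[[t]]$, with $Q(0)\ne0$. There is a nonzero element
$h\in k[[t]][z]$ such that $h\,\tau_\rho(PQ^{-1})\in k[[t]][z]$.
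\end{proposition}
\begin{proof}
Apply Lemma \ref{triangular} to $Q(0)$, and replace $Q$ and $P$ by the matrices
$G(Q\oplus1)H$ and $G(P\oplus0)H$. This does not change $\tau_\rho\tr(PQ^{-1})$.
We now have $Q=\Lambda+B$, where
$$
\Lambda = 1\oplus L_{S_1}\oplus\dots\oplus L_{S_\ell} ,
$$
and $B(0)$ is strictly block upper triangular.

Number the blocks from $0$ to $\ell$, and give the term in $t^n$ of the block
$(i,j)$ the weight $n(\ell+1)+j-i$. Weights add under multiplication and are
bounded below, and a series whose weights tend to infinity converges
$t$-adically. The matrix $\Lambda$ has weight zero, and all terms of $B$ have
positive weight.

Call a matrix reduced if its blocks in row $0$ and column $0$ vanish, and if,
for $i,j>0$, each coefficient of its block $(i,j)$ is a $k$-linear combination
of the matrices $L_\alpha$, $\alpha:S_i\to S_j$. By the definition of the
quiver, a matrix of weight $m$ is the sum of a reduced matrix and of
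$\Lambda U+V\Lambda$, where all three have weight $m$.

Suppose that $B$ is reduced in weights less than $m$, where $m\ge1$, and
decompose its part of weight $m$ in this way. Replacing $Q$ and $P$ by
$(1-V)Q(1-U)$ and $(1-V)P(1-U)$ conjugates $PQ^{-1}$, and makes $B$ reduced in
weights at most $m$. Passing to the limit, we may assume that $B$ is reduced. A
second induction on the weight gives
$$
P = C + QU + VQ ,
$$
where $C$ is reduced, and $U$ and $V$ are matrices over $A[[t]]$. Since
$\tau_\rho$ is a trace which vanishes on $A$, we obtain
$$
\tau_\rho\tr(PQ^{-1}) = \sum_{j=0}^\infty \tau_\rho\tr\bigl(
(-\Lambda^{-1}B)^j\Lambda^{-1}C \bigr) =
\tr\bigl( (1+\rho(B))^{-1}\rho(C) \bigr) .
$$
Here $\rho(B)$ and $\rho(C)$ are obtained by deleting row and column $0$, and
replacing each $L_\alpha$ by $\rho_\alpha$. Their entries lie in $k[[t]][z]$,
because only finitely many $\rho_\alpha$ are nonzero. By Cramer's rule, we may
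take $h=\det(1+\rho(B))$, which equals $1$ at $t=0$.
\end{proof}

\section{Integrable derivations}

In this section, we show that there are derivations of the Weyl skew field
which cannot be built from birational flows.

Let $D'$ be the skew subfield of $D((t))$ generated by $D$ and $k((t))$. It is
the skew field of fractions of $A\otimes k((t))$, that is, the Weyl skew field
over $k((t))$. Call a derivation $\delta$ \textbf{integrable} if the
homomorphism $e^{t\delta}:D\to D[[t]]$ takes its values in $D'$.

For example, $\delta$ is integrable if $D$ is generated, as a skew field, by
elements on which $\delta$ acts locally finitely. This applies to the
elementary derivations $\delta x=0$, $\delta y\in k(x)$, and to their
conjugates by arbitrary automorphisms of $D$.

\begin{theorem} \label{obstruction}
If $\delta$ is integrable, then $\Res_{S_g}\om_\delta=0$ for all $g\ge1$.
\end{theorem}
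\begin{proof}
Write $S=S_g$ and $L=y^2-x^{2g+1}$. We take $L_S=L$, and represent the loops at
$S$ by $1,x,\dots,x^{2g-1}$. Suppose that $\delta$ is integrable and that
$\Res_S\om_\delta\ne0$. We will calculate the most singular part at $S$ of the
flow of $\delta$, and find that it violates Proposition \ref{rational}.

Let $W_n$ be the span of the products of elements of $A$, of entries of the
matrices $L_T^{-1}$ with $T\ne S$, and of at most $n$ factors $L^{-1}$. Thus
$W_mW_n\subset W_{m+n}$. Let $\nu(p)$ be the number of arrows of a path $p$
with source $S$, counted with repetitions. Applying \eqref{reduce} cyclically,
and using induction on the total number of inverse factors, we see that
\begin{equation} \label{Wn}
W_n \subset A + [D,D] + \sum_{\nu(p)\le n} k f_p .
\end{equation}

An \textbf{excursion} is a closed path of positive length which is based at $S$
and does not meet $S$ in between. For an excursion $\gamma$, let
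$a_\gamma=LR_\gamma L\in W_0$. Every closed path based at $S$ is uniquely a
product $p=\gamma_1\dots\gamma_n$ of excursions, and then
$$
R_p = L^{-1}a_{\gamma_1}L^{-1}\dots a_{\gamma_n}L^{-1} , \qquad
f_p = R_pL \quad (n>0) .
$$
There are infinitely many excursions. Indeed, $A/LA$ and $A/AL$ are free of
rank two over $k[x]$, so there are two arrows in each direction between $S$ and
each of the pairwise non-isomorphic simple modules $A/(x-\lambda)A$,
$\lambda\in k$.

\emph{The leading term of $\delta$.} By Theorem \ref{homology} and \eqref{dfp},
we have $\om_\delta=\sum c_p\om_p$, where $c_{\sigma p}=c_p$, and the path of
length zero at $S$ has a nonzero coefficient. Let $m\ge0$ be the largest value
of $\nu(p)$ for which $c_p\ne0$. By rotation invariance, it is attained by a
path based at $S$. It follows from \eqref{omegap} that
$$
\om_\delta = w\,dL + \sum w_i\,dP_i , \qquad
w = \sum c(\gamma_1,\dots,\gamma_m) R_{\gamma_1\dots\gamma_m} \in W_{m+1} ,
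$$
where $w_i\in W_m$, $P_i\in A$, and the scalars
$c(\gamma_1,\dots,\gamma_m)=\pm c_{\gamma_1\dots\gamma_m}$ are not all zero.

Expanding by \eqref{expand}, we obtain a derivation $\delta'$, which differs
from $\delta$ by an inner derivation, such that
$$
\delta'x \equiv yw+wy , \qquad
\delta'y \equiv \sum_{i+j=2g} x^iwx^j \pmod{W_m} .
$$
In particular, $\delta'A\subset W_{m+1}$, and hence
$\delta'W_0\subset W_{m+1}$. Modulo $W_m$, we have
$$
\delta'L \equiv \sum_{i+j=2g} \bigl( [y,x^i]wx^j - x^iw[y,x^j] \bigr)
= \sum_{i+j=2g-1} (i-j)\,x^iwx^j .
$$
Let $\kappa=m+2$. Since $\delta'(L^{-1})=-L^{-1}(\delta'L)L^{-1}$, we conclude
that
\begin{equation} \label{leading}
\delta'(L^{-1}) \equiv \sum \phi(\gamma_1,\dots,\gamma_\kappa)
R_{\gamma_1\dots\gamma_\kappa} \pmod{W_\kappa} .
\end{equation}
The coefficient $\phi(\gamma_1,\dots,\gamma_\kappa)$ equals
$(j-i)\,c(\gamma_2,\dots,\gamma_{\kappa-1})$ if $\gamma_1$ and $\gamma_\kappa$
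are the loops $x^i$ and $x^j$ with $i+j=2g-1$, and vanishes otherwise. As
$2g-1$ is odd, $\phi$ is not identically zero.

Let $\Gamma$ be the finite set of excursions which occur in $\phi$, and choose
an excursion $\gamma_0\notin\Gamma$. Let $\Delta$ be the derivation of the free
algebra on symbols $R$ and $a_\gamma$, $\gamma\in\Gamma$, given by
$$
\Delta a_\gamma = 0 , \qquad
\Delta R = \sum \phi(\gamma_1,\dots,\gamma_\kappa)\,
Ra_{\gamma_1}R\dots a_{\gamma_\kappa}R .
$$
By \eqref{leading} and the inclusion $\delta'W_0\subset W_{\kappa-1}$, we have
$\delta'W_n\subset W_{n+\kappa}$. For $f=L^{-1}a_{\gamma_0}$, induction on $n$
now gives
\begin{equation} \label{iterate}
(\delta')^nf \equiv (\Delta^nR)\big|_{R=L^{-1}} \, a_{\gamma_0}
\pmod{W_{n\kappa}} .
\end{equation}
The right-hand side is a linear combination of elements $f_p$ with
$\nu(p)=n\kappa+1$.

\emph{A rational function.} Let $Z_\gamma$, $\gamma\in\Gamma\cup\{\gamma_0\}$,
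be any $\kappa\times\kappa$ matrices over $k$. We construct a representation
$\rho$ as follows. Place one copy of $k^\kappa$ at $S$, and a separate copy of
$k^\kappa$ at the vertex $T$ for each passage of one of these excursions
through a vertex $T\ne S$. Each step of $\gamma$ contributes to the matrix of
its arrow a block joining the two consecutive copies; this block is $zZ_\gamma$
for the first step, and $1$ for the others. Then $\rho_\gamma=zZ_\gamma$, and
$\tr\rho_p$ has degree at most $\nu(p)$ in $z$ for every closed path $p$.

Define the matrix power series
$$
Y(s) = \sum_{n=0}^\infty \frac{s^n}{n!}
(\Delta^nR)\big|_{R=1,\,a_\gamma=Z_\gamma} .
$$
The derivations $\delta$ and $\delta'$ induce the same operator on $D/[D,D]$.
Hence \eqref{Wn} and \eqref{iterate} show that
\begin{equation} \label{scaling}
\tau_\rho(e^{t\delta}f)\big|_{t=sz^{-\kappa}} \in
z\tr\bigl(Y(s)Z_{\gamma_0}\bigr) + k[[s]][[z^{-1}]] .
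\end{equation}

Since $\delta$ is integrable, $e^{t\delta}f=PQ^{-1}$ with
$P,Q\in A\otimes k((t))$. Multiplying both by a power of $t$, we may assume
that $Q\in A[[t]]$ and $Q(0)\ne0$. Then $P=(e^{t\delta}f)Q$ also lies in
$A[[t]]$, and Proposition \ref{rational} applies. The substitution
$t=sz^{-\kappa}$ embeds $k[[t]][z]$ in $k[s]((z^{-1}))$, so the series
\eqref{scaling} lies in the field $k(s)((z^{-1}))$. Taking the coefficient of
$z$, we find that
\begin{equation} \label{Y}
\tr\bigl(Y(s)Z_{\gamma_0}\bigr) \in k(s) .
\end{equation}

\emph{The contradiction.} Since $e^{s\Delta}$ is a homomorphism, $Y$ is the
unique formal solution of
$$
\frac{dY}{ds} = \sum \phi(\gamma_1,\dots,\gamma_\kappa)\,
YZ_{\gamma_1}Y\dots Z_{\gamma_\kappa}Y , \qquad Y(0)=1 .
$$
Index the matrix units $E_{ij}$ by $\Z/\kappa\Z$. Take $Z_{\gamma_0}=E_{00}$,
and for $\gamma\in\Gamma$, take the weighted shift
$Z_\gamma=\sum_j\xi_j(\gamma)E_{j,j+1}$, with parameters $\xi_j(\gamma)\in k$.
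Let
$$
\phi_j = \sum \phi(\gamma_1,\dots,\gamma_\kappa)\,
\xi_j(\gamma_1)\xi_{j+1}(\gamma_2)\dots\xi_{j+\kappa-1}(\gamma_\kappa) ,
\qquad \Phi = \sum_j \phi_j .
$$
The solution $Y$ is then diagonal, with entries $u_j$ satisfying
$u_j'=\phi_ju_j\prod_iu_i$. Therefore,
$$
\tr\bigl(Y(s)Z_{\gamma_0}\bigr) = u_0(s) =
\begin{cases}
(1-\Phi s)^{-\phi_0/\Phi} , & \Phi\ne0 , \\
e^{\phi_0s} , & \Phi=0 .
\end{cases}
$$

The polynomial $\phi_0$ in the parameters is nonzero. If $\Phi$ vanishes
identically, any choice of parameters with $\phi_0\ne0$ contradicts \eqref{Y}.
Otherwise, \eqref{Y} says that the rational function $\phi_0/\Phi$ takes only
integer values where $\Phi\ne0$, so it is a constant integer. But the cyclic
shift $\xi_j\mapsto\xi_{j+1}$ fixes $\Phi$ and permutes the $\phi_j$
transitively, so this constant equals $1/\kappa$. As $\kappa\ge2$, this is
impossible.
\end{proof}

\begin{corollary} \label{wild}
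The Lie subalgebra of $\Der(D)$ generated by the inner derivations and the
integrable derivations has infinite codimension. It does not contain the
derivation \eqref{example}.
\end{corollary}
\begin{proof}
The linear forms $\delta\mapsto\Res_{S_g}\om_\delta$, $g\ge1$, vanish on inner
derivations, on integrable derivations by Theorem \ref{obstruction}, and on
brackets by Proposition \ref{bracket}. By Lemma \ref{hyperelliptic}, they are
dual to the derivations $X_{\log(y^2-x^{2g+1})}$.
\end{proof}

\section{Quantum tori}

In this last section, $A$ is a generic quantum torus in $n$ variables, and $D$
is its skew field of fractions.

The group $\Z^n$ acts on any $A$-bimodule $V$ through conjugation by the
monomials $x^m$. The algebra $A\otimes A^{\mathrm{op}}$ is free over the copy
of $k\Z^n$ spanned by the elements $x^m\otimes(x^m)^{-1}$, and $A$ is induced
from the trivial module. By Shapiro's lemma and Poincar\'e duality for $\Z^n$,
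there are natural isomorphisms
\begin{equation} \label{Poincare}
H^i(A,V) \cong H^i(\Z^n,V) \cong H_{n-i}(\Z^n,V) \cong H_{n-i}(A,V) .
\end{equation}
The group acts on each nonconstant monomial by a non-trivial character, so
$HH^*(A)=H^*(\Z^n,k)$. Thus $HH^1(A)$ has a basis consisting of the Euler
derivations $\theta_i$, defined by $\theta_i(x^m)=m_ix^m$. The space $HH_1(A)$
also has dimension $n$. The forms $d\log x_i$ are a basis of it, since they are
dual to the linear forms which take $w\,da$ to the constant term of
$w\,\theta_i(a)$.

When $n=2$, we write the relation of $A$ as $yx=qxy$. The algebra is generic
precisely when $q$ is not a root of unity, and $D$ is then the quantum Weyl
skew field.

\begin{theorem}
If $n=2$, the map
$$
\delta \mapsto \om_\delta = \delta x\,x^{-1}y^{-1}\,dy -
\delta y\,y^{-1}x^{-1}\,dx
$$
induces an isomorphism $\Out(D)\cong HH_1(D)$. Every derivation corresponds to
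a form $df+\sum c_i\,d\log a_i$, and the derivations corresponding to
$$
d\log x , \qquad d\log y , \qquad d\log L_S \quad (S\in\CS) , \qquad
df_p \quad (p\in\CN)
$$
form a basis of $\Out(D)$.

If $n\ge3$, the derivations $\theta_1,\dots,\theta_n$ form a basis of
$\Out(D)$.
\end{theorem}
\begin{proof}
Let $n=2$. We apply \eqref{presentation} to the Ore domain
$k\langle x,y\rangle/(yx-qxy)$, whose skew field of fractions is $D$. For any
elements $\delta x$ and $\delta y$ of $D$, we have
$$
(b\om_\delta)\,yx = q(\delta x\,y+x\,\delta y) - (\delta y\,x+y\,\delta x) ,
$$
so they define a derivation if and only if $b\om_\delta=0$. The relation
$$
w\,d(yx-qxy) = (wy-qyw)\,dx + (xw-qwx)\,dy
$$
corresponds to the inner derivation $-\ad(wyx)$. This proves the isomorphism,
and the other assertions follow from Theorem \ref{homology} and Corollary
\ref{Liouville}.

Let $n\ge3$. By Theorem \ref{homology}, the map $H_{n-1}(A,A)\to H_{n-1}(A,D)$
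is an isomorphism. By \eqref{Poincare} and \eqref{flat}, so is the map
$HH^1(A)\to HH^1(D)$.
\end{proof}

\end{document}
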